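\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathbb H}
\newcommand{\Hc}{\widehat{\mathbb H}}
\newcommand{\DD}{\overline{\mathbb D}}
\newcommand{\MM}{\mathcal M}
\newcommand{\PP}{\mathcal P}
\newcommand{\e}[1]{\widetilde{\mathsf e}_{#1}}
\newcommand{\meas}[1]{\mu\llbracket #1\rrbracket}
\newcommand{\weak}{\xrightarrow{w}}
\newcommand{\eps}{\varepsilon}
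\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Finite $S$-transform for polynomials with real and complex roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arizmendi, Fujie, Perales and Ueda showed that, for polynomials with nonnegative roots, convergence of the root distributions is equivalent to convergence of the ratios of consecutive normalized coefficients to the $S$-transform. We remove the positivity assumption.

For roots in a closed half-plane bounded by a line through the origin, convergence of the Cauchy transforms is equivalent to an asymptotic three-term recurrence for the coefficients, whose characteristic roots are the $S$-transform and its reflection. This holds on the whole range of indices and for every limit other than $\delta_0$, and the half-plane cannot be enlarged by a single point. We deduce a finite $S$-transform theorem for all real-rooted polynomials. When the limit is not carried by the boundary line, we find exactly when the ratios themselves converge to the $S$-transform.

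For roots on the unit circle, a case left open by the same authors, we prove the equivalence on the range $0\le t<\frac12(1-\sqrt{1-|m_1|^2})$, where $m_1\ne0$ is the limiting mean. This range is optimal for every value of $|m_1|$.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the ratios of consecutive coefficients of a polynomial of large degree. Let $\PP_d(K)$ be the set of monic polynomials of degree $d$ with all roots in $K$, and $\MM(K)$ the set of probability measures on $K$. We write
\[
p(x)=\prod_{i=1}^d(x-\lambda_i)=\sum_{k=0}^d(-1)^k\binom dk\e k(p)\,x^{d-k},\qquad \meas p=\frac1d\sum_{i=1}^d\delta_{\lambda_i}.
\]
The finite free multiplicative convolution of \cite{MSS} multiplies the numbers $\e k$ term by term. It therefore multiplies the \emph{finite $S$-transform}
\[
S_p^{(d)}\Big(-\frac kd\Big):=\frac{\e{k-1}(p)}{\e k(p)},
\]
introduced by Arizmendi, Fujie, Perales and Ueda \cite{AFPU}.

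Call $k=k_d\in\{1,\dots,d\}$ a \emph{diagonal sequence with limit $t$} if $k/d\to t$, and put $I_\mu:=(0,1-\mu(\{0\}))$. The main result of \cite{AFPU}, Theorem 1.1 there, concerns $p_d\in\PP_d(\R_{\ge0})$ and $\mu\in\MM(\R_{\ge0})\setminus\{\delta_0\}$. It states that $\meas{p_d}\weak\mu$ if and only if
\begin{equation}\label{eq:ratio}
\lim_{d\to\infty}S_{p_d}^{(d)}\Big(-\frac kd\Big)=S_\mu(-t)
\end{equation}
for every $t\in I_\mu$ and every diagonal sequence with limit $t$. Here $S_\mu$ is Voiculescu's $S$-transform. Whenever we say that a quantity converges, it is part of the statement that it is defined for all large $d$.

With positive roots, the coefficients $\e k$ are positive and their ratios are monotone. With other roots the coefficients may vanish or oscillate, and \eqref{eq:ratio} can fail. In \cite[Section 8]{AFPU} symmetric polynomials are reduced to the positive case, and roots on the unit circle are left as a problem. We treat arbitrary real roots, roots in a half-plane, and roots on the unit circle.

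\subsection{$S$-transform on a half-plane}

Let $\HH:=\{z:\Im z\le0\}$ and $\C^+:=\{z:\Im z>0\}$. Any other closed half-plane with $0$ on its boundary is obtained by a rotation. For $\mu\in\MM(\HH)$, let $G_\mu(w)=\int(w-\lambda)^{-1}\mu(d\lambda)$, $w\in\C^+$, be its Cauchy transform. For $t\in I_\mu$, let $\omega_\mu(t)$ be the Denjoy--Wolff point of the self-map $(1-t)/G_\mu$ of $\C^+$, and set
\begin{equation}\label{eq:defS}
S_\mu(-t):=-\frac{1-t}{t\,\omega_\mu(t)}\in(\C^+\cup\R)\setminus\{0\};
\end{equation}
see Section \ref{ssec:DW}. On $\MM(\R)$ this is, up to complex conjugation, the $S$-transform of Arizmendi, Hasebe and Kitagawa \cite{AHK}. Our first result is the following.

\begin{theorem}\label{thm:main}
Let $p_d\in\PP_d(\HH)$ and $\mu\in\MM(\HH)\setminus\{\delta_0\}$. The following are equivalent.
\begin{enumerate}
\item $G_{\meas{p_d}}\to G_\mu$ pointwise on $\C^+$.
\item For every $t\in I_\mu$ and every diagonal sequence $k$ with limit $t$, the number $s=S_\mu(-t)$ satisfies
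\begin{equation}\label{eq:rec}
\lim_{d\to\infty}\frac{\e{k-2}(p_d)-2\Re(s)\,\e{k-1}(p_d)+|s|^2\,\e k(p_d)}{|\e{k-1}(p_d)|+|\e k(p_d)|}=0.
\end{equation}
\end{enumerate}
For {\rm(1)} it suffices that {\rm(2)} hold on a nonempty open subinterval of $I_\mu$.
\end{theorem}

Weak convergence implies (1), and the two are equivalent for measures on a common line or ray. There is no assumption on supports, moments or regularity, and no value of $t\in I_\mu$ is excluded.

For real roots the recurrence can be solved for $s$. Put $a_n=\e{k-n}(p)$ and
\begin{equation}\label{eq:hess}
H(z):=\det\begin{pmatrix}1&z&z^2\\a_0&a_1&a_2\\a_1&a_2&a_3\end{pmatrix}.
\end{equation}
We define $\widehat S_p^{(d)}(-k/d)$ to be the root of $H$ in $\C^+\cup\R$; see Definition \ref{def:Shat}, which also covers the degenerate case. For even $p$ and even $k$ its square is $\e{k-2}/\e k$, so it extends the symmetric finite $S$-transform of \cite{AFPU}.

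\begin{theorem}[Real roots]\label{thm:real}
Let $p_d\in\PP_d(\R)$ and $\mu\in\MM(\R)\setminus\{\delta_0\}$. Then $\meas{p_d}\weak\mu$ if and only if
\[
\lim_{d\to\infty}\widehat S_{p_d}^{(d)}\Big(-\frac kd\Big)=S_\mu(-t)
\]
for every $t\in I_\mu$ and every diagonal sequence $k$ with limit $t$.
\end{theorem}

If $\mu$ is not carried by $\R$, we can decide when the original ratios converge to $S_\mu$. The criterion involves the Blaschke sum
\[
\mathsf B(p):=\sum_{i=1}^d\frac{|\Im\lambda_i|}{1+|\lambda_i|^2}.
\]

\begin{theorem}[Complex roots]\label{thm:complex}
Let $p_d\in\PP_d(\HH)$, and let $\mu\in\MM(\HH)$ satisfy $\mu(\R)<1$. The following are equivalent.
\begin{enumerate}
\item $G_{\meas{p_d}}\to G_\mu$ pointwise on $\C^+$, and $\mathsf B(p_d)\to\infty$.
\item The limit \eqref{eq:ratio} holds for every $t\in I_\mu$ and every diagonal sequence with limit $t$.
\end{enumerate}
If $\meas{p_d}\weak\mu$, then both hold, and $S^{(d)}_{p_d}(-k/d)=S_{\meas{p_d}}(-k/d)+O(1/d)$ along these sequences.
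\end{theorem}

The theorem of \cite{AFPU} is the case in which all roots lie on the ray $-i\R_{\ge0}$. Indeed, multiplying the roots by $-i$ multiplies both sides of \eqref{eq:ratio} by $i$, the condition $\mu(\R)<1$ becomes $\mu\neq\delta_0$, and (1) becomes weak convergence.

\subsection{Roots on the unit circle}

Let $\T$ be the unit circle, $\DD$ the closed unit disc, and $m_n(\mu)=\int\lambda^n\mu(d\lambda)$. Put
\[
t_0(a):=\frac{1-\sqrt{1-a^2}}2,\qquad 0<a\le1.
\]
If $\mu\in\MM(\DD)$ and $m_1(\mu)\ne0$, Voiculescu's $S$-transform is defined near $0$, and it continues analytically to the points $-t$ with $0\le t<t_0(|m_1(\mu)|)$; see Section \ref{sec:unitary}.

\begin{theorem}\label{thm:unitary}
Let $p_d\in\PP_d(\T)$, let $\mu\in\MM(\T)$ satisfy $m_1(\mu)\ne0$, and put $t_0=t_0(|m_1(\mu)|)$. The following are equivalent.
\begin{enumerate}
\item $\meas{p_d}\weak\mu$.
\item The limit \eqref{eq:ratio} holds for every $t\in[0,t_0)$ and every diagonal sequence with limit $t$.
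\end{enumerate}
The same is true with $\DD$ in place of $\T$ if {\rm(1)} is replaced by the convergence of every moment $m_n$. Moreover, given $0<a\le1$ and $\tau<t_0(a)$, there are $C$ and $d_0$ such that $\e k(p)\ne0$ and
\begin{equation}\label{eq:rate}
\Big|S_p^{(d)}\Big(-\frac kd\Big)-S_{\meas p}\Big(-\frac kd\Big)\Big|\le\frac Cd
\end{equation}
whenever $d\ge d_0$, $p\in\PP_d(\DD)$, $|m_1(\meas p)|\ge a$ and $1\le k\le\tau d$.
\end{theorem}

These statements are sharp in the following senses, proved in Section \ref{sec:examples}.
\begin{itemize}
\item Theorems \ref{thm:main} and \ref{thm:complex} become false if any one point is added to $\HH$.
\item In Theorem \ref{thm:real}, $\widehat S^{(d)}$ cannot be replaced by $S^{(d)}$.
\item For every $a\in(0,1]$ there is a weakly convergent sequence on $\T$, with limiting mean $a$, for which \eqref{eq:ratio} fails at $t=t_0(a)$. So the full-range analogue of \cite[Theorem 1.1]{AFPU} on $\T$ is false.
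\item The point $t=0$ cannot be omitted in Theorem \ref{thm:unitary}, and the order $1/d$ cannot be improved.
\end{itemize}
For an individual measure on $\T$ the range of convergence may be longer than $[0,t_0)$, and we do not determine it. Measures on $\T$ with mean zero are covered only after a shift, in Corollary \ref{cor:shift}.

\subsection{Overview of the proof}

The coefficient $\e k$ is given by a contour integral with a saddle point near $\omega_\mu(t)$. If this point is not real, a concavity property shows that the circle through it is a suitable contour. The two halves of the circle contribute the two solutions $s^n$ and $\bar s^{\,n}$ of the recurrence, and their relative weight is the value of a Blaschke product.

If $\omega_\mu(t)$ is real, roots of $p_d$ may accumulate at the saddle point, and this method is not available. We then follow the logarithmic derivatives of the successive derivatives of $p_d$ along a discrete characteristic curve. The errors telescope exactly (Lemma \ref{lem:char}), which gives a limit theorem at every distance much larger than $1/d$ from the real axis. It follows that, on the scale $1/d$ around $0$, the relevant derivative of $p_d$ looks like an exponential times a polynomial of degree at most one. The same limit theorem yields the converse implication.

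On the unit circle we use the saddle point method again. The contour comes from the Landau--Dieudonn\'e theorem on the radius of starlikeness of a bounded function, which also produces the constant $t_0$.

\subsection{Relation to earlier work}

For roots of one sign, the limit of the ratios goes back to Van Assche, Fano and Ortolani \cite{VAFO}; see also \cite{VA}. Jalowy, Kabluchko and Marynych \cite{JKM} gave a probabilistic proof that allows mass at infinity. All of these results require the roots to lie on a half-line.

The Hopf equation for repeated differentiation and its characteristics appear, in the limit $d\to\infty$, in \cite{HK,MR}. The idea of proving local laws along characteristics comes from random matrix theory; see for instance \cite{HL}. Pemantle and Subramanian \cite{PS} integrated over a circle through two conjugate saddle points to estimate the coefficients of a random entire function. H\"agg and Shapiro \cite{HS} use a circular contour for coefficients of order $o(n)$ in $n$-th powers. The sign of the discriminant of \eqref{eq:hess} is the higher order Tur\'an inequality; see \cite{Dim}.

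\subsection{Organization of the paper}

Section \ref{sec:prelim} collects the analytic tools, and Section \ref{sec:char} contains the limit theorem for logarithmic derivatives. Theorem \ref{thm:main} is proved in Section \ref{sec:coef}, Theorems \ref{thm:real} and \ref{thm:complex} in Section \ref{sec:finiteS}, and Theorem \ref{thm:unitary} in Section \ref{sec:unitary}. Section \ref{sec:examples} contains the examples.

\section{Preliminaries}\label{sec:prelim}

Everything proved for sequences remains valid when $d$ runs through an infinite subset of $\mathbb N$. We write $\e k$ for $\e k(p)$ or $\e k(p_d)$.

\subsection{Measures and the $S$-transform}\label{ssec:DW}

The set $\Hc:=\HH\cup\{\infty\}$ is compact in the Riemann sphere, so $\MM(\Hc)$ is weakly compact. We define $G_\nu$ for $\nu\in\MM(\Hc)$ using $1/\infty=0$. Weak convergence in $\MM(\Hc)$ implies locally uniform convergence of the Cauchy transforms on $\C^+$. If $\nu\ne\delta_\infty$, then $\Im G_\nu<0$, so $F_\nu:=1/G_\nu$ is a self-map of $\C^+$. By dominated convergence,
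\begin{equation}\label{eq:atoms}
\lim_{y\to\infty}iyG_\nu(iy)=1-\nu(\{\infty\}),\qquad\lim_{y\downarrow0}iyG_\nu(iy)=\nu(\{0\}).
\end{equation}

We use two classical facts; see \cite{BBH} for both.
\begin{itemize}
\item (Denjoy--Wolff.) A holomorphic map $\varphi:\C^+\to\C^+$ other than the identity has a unique \emph{Denjoy--Wolff point} $\omega\in\C^+\cup\R\cup\{\infty\}$. It lies in $\C^+$ exactly when $\varphi$ has a fixed point there, and it is then that fixed point. It equals $\infty$ exactly when $\lim_{y\to\infty}\varphi(iy)/(iy)\ge1$. If it is real, then $\varphi$ has nontangential limit $\omega$ at $\omega$, and $(\varphi(\omega+iy)-\omega)/(iy)$ has a limit in $[0,1]$ as $y\downarrow0$.
\item (Heins \cite{Hei}.) If self-maps $\varphi_n$ of $\C^+$ converge pointwise to a self-map $\varphi$ other than the identity, then their Denjoy--Wolff points converge to that of $\varphi$.
\end{itemize}

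Call $t\in(0,1)$ \emph{exceptional} for $\nu$ if $G_\nu(w)\equiv(1-t)/w$. A measure has at most one exceptional value, and by \eqref{eq:atoms} it has none if $\nu(\{\infty\})=0$. For $t$ not exceptional, let $\omega_\nu(t)$ be the Denjoy--Wolff point of $(1-t)F_\nu$, with the convention $\omega_{\delta_\infty}(t)=\infty$.

\begin{lemma}\label{lem:omega}
Let $\mu\in\MM(\HH)\setminus\{\delta_0\}$.
\begin{enumerate}
\item The map $\omega_\mu:I_\mu\to(\C^+\cup\R)\setminus\{0\}$ is well defined, continuous and injective.
\item If $\mu(\R)<1$, then $\omega_\mu(I_\mu)\subset\C^+$.
\item If $\nu\in\MM(\Hc)$ and $\omega_\nu=\omega_\mu$ on a nonempty open interval $J\subset I_\mu$, then $G_\nu=G_\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:atoms}, the modulus of $(1-t)F_\mu(iy)/(iy)$ tends to $1-t<1$ as $y\to\infty$, and to $(1-t)/\mu(\{0\})\in(1,\infty]$ as $y\downarrow0$. Hence $\omega=\omega_\mu(t)$ is neither $\infty$ nor $0$. Continuity follows from Heins' theorem. The relation $F_\mu(\omega)=\omega/(1-t)$, understood nontangentially if $\omega$ is real, shows that $\omega$ determines $t$.

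(2) If $\omega$ were real, then $G_\mu(\omega+iy)$ would tend to the real number $(1-t)/\omega$ as $y\downarrow 0$. But Fatou's lemma gives
\[
\liminf_{y\downarrow0}|\Im G_\mu(\omega+iy)|\ge\int_{\HH\setminus\R}\frac{|\Im\lambda|}{|\omega-\lambda|^2}\,\mu(d\lambda)>0.
\]

(3) We have $\nu\ne\delta_\infty$. The bounded holomorphic function $(F_\nu+i)^{-1}-(F_\mu+i)^{-1}$ vanishes on $\omega_\mu(J)$, nontangentially at real points. By (1), this set either has an accumulation point in $\C^+$ or is a nondegenerate real interval. The function therefore vanishes identically, by the identity theorem or by the uniqueness theorem of F.\ and M.\ Riesz.
\end{proof}

This justifies \eqref{eq:defS}. With $\Psi_\mu(z)=\int\frac{\lambda z}{1-\lambda z}\mu(d\lambda)$ we have $wG_\mu(w)=1+\Psi_\mu(1/w)$. The fixed point equation thus reads $\Psi_\mu(1/\omega)=-t$, and \eqref{eq:defS} is Voiculescu's formula $S_\mu(u)=\frac{1+u}u\Psi_\mu^{-1}(u)$ at $u=-t$.

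\subsection{Polynomials}

For $p\in\PP_d(\HH)$ and $1\le j\le d$, let $q_j$ be the monic multiple of the derivative $p^{(d-j)}$, and let $g_j:=q_j'/q_j$. The roots of $q_j$ lie in $\HH$ by the Gauss--Lucas theorem. Direct differentiation gives $q_j(x)=\sum_n(-1)^n\binom jn\e n\,x^{j-n}$, so
\begin{equation}\label{eq:taylor}
q_k^{(n)}(0)=(-1)^{k-n}\,k(k-1)\cdots(k-n+1)\,\e{k-n}.
\end{equation}
If $g$ is the logarithmic derivative of a polynomial with roots $\zeta_i\in\HH$, and $x\in\C^+$, then
\begin{equation}\label{eq:ward}
-\Im g(x)=\sum_i\frac{\Im x+|\Im\zeta_i|}{|x-\zeta_i|^2},\qquad |g'(x)|\le\sum_i\frac1{|x-\zeta_i|^2}\le\frac{|\Im g(x)|}{\Im x}.
\end{equation}

\subsection{Three classical lemmas}

\begin{lemma}[Sz\'asz \cite{Sz}]\label{lem:szasz}
Let $f_n$ be polynomials with roots in $\HH$, and let $y_0\in\C^+\cup\R$. If $f_n(y_0)$, $1/f_n(y_0)$, $f_n'(y_0)$ and $f_n''(y_0)$ are bounded, then $|f_n(y)|\le Ce^{C|y|^2}$ on $\C$, with $C$ independent of $n$.
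\end{lemma}

\begin{proof}
Write $f_n(y_0+u)/f_n(y_0)=\prod_i(1+\xi_iu)=1+b_1u+b_2u^2+\cdots$. All $\Im\xi_i\le0$, so
\[
\sum|\xi_i|^2=\Re\sum\xi_i^2+2\sum(\Im\xi_i)^2\le|b_1^2-2b_2|+2|b_1|^2.
\]
Now use $|1+z|\le\exp(\Re z+|z|^2/2)$.
\end{proof}

\begin{lemma}[Koebe]\label{lem:koebe}
Let $h_n$ be uniformly bounded holomorphic functions on $\C^+$ that converge pointwise to $h$. Suppose that $\sup_{\Gamma_n}|h_n|\to0$ for compact curves $\Gamma_n\subset\C^+$ that lie in a fixed bounded set and have diameters bounded away from $0$. Then $h\equiv0$.
\end{lemma}

\begin{proof}
Fix $\zeta\in\C^+$, and map $\C^+$ conformally onto the unit disc, sending $\zeta$ to $0$. The images of the $\Gamma_n$ have diameters bounded away from $0$. By \cite{FRW}, the harmonic measure at $0$ of a continuum $E$ in the disc, relative to the complement of $E$, is at least an absolute constant times $\operatorname{diam}E$. The two-constants theorem gives $h_n(\zeta)\to0$.
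\end{proof}

\begin{lemma}[Laplace's method]\label{lem:laplace}
Let $\ell_n:[-\delta,\delta]\to\C$ be bounded in $C^3$, with $\ell_n(0)=\ell_n'(0)=0$ and $\Re\ell_n(\theta)\le-c\theta^2$ for a constant $c>0$. Let $N=N_n\to\infty$. Then, for some $c'>0$ and large $n$,
\[
\Big|\int e^{N\ell_n}d\theta\Big|\ge c'N^{-1/2},\qquad\int\theta^2|e^{N\ell_n}|\,d\theta=O(N^{-3/2}),\qquad\int\theta e^{N\ell_n}d\theta=O(N^{-3/2}).
\]
\end{lemma}

\begin{proof}
The numbers $\ell_n''(0)$ are bounded and have real part at most $-2c$. Along a subsequence with $\ell_n''(0)\to-\kappa$, dominated convergence gives $\sqrt N\int e^{N\ell_n}d\theta\to\int_\R e^{-\kappa u^2/2}du\ne0$. This proves the first estimate, and the second is immediate. The third follows from the second, because $\ell_n'(\theta)=\ell_n''(0)\theta+O(\theta^2)$ and $\int\ell_n'e^{N\ell_n}d\theta=O(e^{-c\delta^2N})$.
\end{proof}

\section{Logarithmic derivatives under repeated differentiation}\label{sec:char}

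The following lemma is the key estimate. It holds in every degree and does not depend on the position of the roots in $\HH$.

\begin{lemma}\label{lem:char}
Let $p\in\PP_d(\HH)$, $1\le k<d$ and $x\in\C^+$. Define points of $\C^+$ by
\[
x_k:=x,\qquad x_{j+1}:=x_j+\frac1{g_{j+1}(x_j)}\quad(k\le j<d).
\]
Then, for $k\le j<d$,
\[
|g_{j+1}(x_j)-g_k(x)|\le\frac1{\Im x}\qquad\text{and}\qquad|g_{j+1}(x_{j+1})-g_k(x)|\le\frac1{\Im x}.
\]
\end{lemma}

\begin{proof}
Write $g=g_{j+1}$, and let $\zeta_i$ be the roots of $q_{j+1}$. Since $q_j$ is a multiple of $q_{j+1}'=gq_{j+1}$, we have $g_j=g+g'/g$. By \eqref{eq:ward},
\begin{equation}\label{eq:onestep}
|g_{j+1}(z)-g_j(z)|\le\frac1{\Im z},\qquad z\in\C^+.
\end{equation}
Put $N=1/g(x_j)\in\C^+$. Then $g_j(x_j)=g(x_j)+Ng'(x_j)$, so
\[
g_{j+1}(x_{j+1})-g_j(x_j)=g(x_j+N)-g(x_j)-Ng'(x_j)=\sum_i\frac{N^2}{(x_j-\zeta_i)^2(x_{j+1}-\zeta_i)}.
\]
We have $|N|^2|\Im g(x_j)|=\Im N=\Im x_{j+1}-\Im x_j$. Hence \eqref{eq:ward} gives
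\[
|g_{j+1}(x_{j+1})-g_j(x_j)|\le\frac{|N|^2|\Im g(x_j)|}{\Im x_j\,\Im x_{j+1}}=\frac1{\Im x_j}-\frac1{\Im x_{j+1}}.
\]
Summing, we obtain $|g_j(x_j)-g_k(x)|\le1/\Im x-1/\Im x_j$ for $k\le j\le d$. This proves the second inequality. Together with \eqref{eq:onestep} at $z=x_j$, it proves the first.
\end{proof}

\begin{theorem}\label{thm:local}
Let $p_d\in\PP_d(\HH)$ and $\meas{p_d}\weak\nu$ in $\MM(\Hc)$. Let $k$ be a diagonal sequence whose limit $t\in(0,1)$ is not exceptional for $\nu$. If $z_d\to0$ and $d\,\Im z_d\to\infty$, then, in the Riemann sphere,
\[
\lim_{d\to\infty}\frac{d-k}{g_k(z_d)}=\omega_\nu(t).
\]
\end{theorem}

\begin{proof}
Put $v_d:=(d-k)/g_k$ and $\varphi_d:=(d-k)/g_d=(1-k/d)F_{\meas{p_d}}$. Let $w_d(x)$ be the last point $x_d$ in Lemma \ref{lem:char}. All three are holomorphic self-maps of $\C^+$.

Suppose that $\kappa:=|v_d(x)|/((d-k)\Im x)\le1/2$. By Lemma \ref{lem:char}, each of the numbers $1/g_{j+1}(x_j)$ and $1/g_d(x_d)$ has the form $(1+\eps)/g_k(x)$ with $|\eps|\le2\kappa$. Therefore
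\begin{equation}\label{eq:approx}
\max\big\{|w_d(x)-x-v_d(x)|,\ |\varphi_d(w_d(x))-v_d(x)|\big\}\le\frac{2|v_d(x)|^2}{(d-k)\Im x}.
\end{equation}

\emph{Step 1: fixed $x\in\C^+$.} Let $\omega^x$ be the Denjoy--Wolff point of $w\mapsto x+(1-t)F_\nu(w)$, with $\omega^x=\infty$ if $\nu=\delta_\infty$. We claim that $x+v_d(x)\to\omega^x$. By Montel's theorem we may assume that $v_d\to v$ locally uniformly, where $v$ is either holomorphic or identically $\infty$.

If $v$ is finite, then \eqref{eq:approx} gives $w_d(x)\to w:=x+v(x)\in\C^+$ and $\varphi_d(w_d(x))\to v(x)$. Thus $v(x)G_\nu(w)=1-t$. So $\nu\ne\delta_\infty$ and $w=x+(1-t)F_\nu(w)$, that is, $w=\omega^x$.

If $v\equiv\infty$, then $g_k(iy)/d\to0$ for every $y>0$. By \eqref{eq:onestep}, $|g_d(iy)-g_k(iy)|\le(d-k)/y$, whence $y|G_\nu(iy)|\le1-t$. Now \eqref{eq:atoms} gives $1-\nu(\{\infty\})\le1-t$, and so $\omega^x=\infty$. This proves the claim.

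By Heins' theorem, $\omega^{i\eta}\to\omega_\nu(t)$ as $\eta\downarrow0$. We can therefore choose $\eta_d\downarrow0$ so slowly that $d\eta_d\to\infty$ and $v_d(i\eta_d)\to\omega_\nu(t)$.

\emph{Step 2: passing from $i\eta_d$ to $z_d$.} Suppose that, along a subsequence, $v_d(z_d)$ has a limit different from $\omega_\nu(t)$. On the segment $L_d$ joining $z_d$ to $i\eta_d$ we have $x\to0$ and $d\,\Im x\to\infty$ uniformly. The values of $v_d$ at its two endpoints have distinct limits. At least one of these limits, say $v_*$, is finite.

Fix a small $\eps>0$. Let $L_d'$ be the part of $L_d$ from the endpoint corresponding to $v_*$ up to the first point where $|v_d-v_*|=\eps$. On $L_d'$ the function $v_d$ is bounded. Hence, by \eqref{eq:approx}, both $w_d-v_d$ and $\varphi_d\circ w_d-v_d$ tend to $0$ uniformly on $L'_d$. The curves $\Gamma_d=w_d(L_d')$ thus lie in a bounded set and eventually have diameter at least $\eps/2$, and the functions
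\[
h_d(w):=\frac1{\varphi_d(w)+i}-\frac1{w+i}
\]
tend to $0$ uniformly on them. We have $|h_d|\le2$ on $\C^+$, and
\[
h_d(w)\to\frac{G_\nu(w)}{1-t+iG_\nu(w)}-\frac1{w+i}.
\]
By Lemma \ref{lem:koebe} this limit vanishes identically. That means $wG_\nu(w)\equiv1-t$, so $t$ is exceptional, a contradiction.
\end{proof}

\section{Local behaviour of the coefficients}\label{sec:coef}

Throughout this section, $p_d\in\PP_d(\HH)$, $\mu\in\MM(\HH)\setminus\{\delta_0\}$ and $t\in I_\mu$. We write
\[
\omega=\omega_\mu(t),\qquad s=S_\mu(-t),\qquad\alpha=\frac{1-t}\omega=-ts.
\]
We first reformulate \eqref{eq:rec}.

\begin{lemma}\label{lem:R}
The limit \eqref{eq:rec} holds for all diagonal sequences with limit $t$ if and only if all of them have the following property.
\begin{itemize}
\item[(R)] Every subsequence has a further subsequence along which, for some constants $C_d\ne0$, the limits $a_n=\lim\e{k-n}/C_d$ exist for all $n\ge0$ and form a nonzero solution of
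\[
a_{n+2}-2\Re(s)\,a_{n+1}+|s|^2a_n=0.
\]
\end{itemize}
In that case one may take $C_d=|\e{k-1}|+|\e k|$.
\end{lemma}

\begin{proof}
A nonzero solution has $(a_0,a_1)\ne(0,0)$, so (R) implies \eqref{eq:rec}. Conversely, take this $C_d$ and a subsequence along which $a_0$ and $a_1$ exist. Then apply \eqref{eq:rec} to the diagonal sequences $k-n$ for $n=0,1,2,\dots$ in turn.
\end{proof}

In the next two subsections we assume that $G_{\meas{p_d}}\to G_\mu$ on $\C^+$. The convergence is locally uniform by Vitali's theorem. Every weak limit point $\nu\in\MM(\Hc)$ of $\meas{p_d}$ satisfies $G_\nu=G_\mu$. Hence $\omega_\nu=\omega_\mu$, and $\nu(\{0\})=\mu(\{0\})$ by \eqref{eq:atoms}. In particular, if $k$ is a diagonal sequence with limit $t$, then $k/d\in I_{\meas{p_d}}$ for large $d$.

\subsection{Non-real Denjoy--Wolff point}

With $\lambda_i$ the roots of $p_d$, put
\[
B_d(w):=\prod_{i=1}^d\frac{w-\bar\lambda_i}{w-\lambda_i},\qquad\omega_d:=\omega_{\meas{p_d}}\Big(\frac kd\Big),\qquad s_d:=S_{\meas{p_d}}\Big(-\frac kd\Big).
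\]
Then $|B_d|\le1$ on $\C^+$. By Heins' theorem, $\omega_d\to\omega$ and $s_d\to s$.

\begin{proposition}\label{prop:nonreal}
Suppose that $\omega\in\C^+$. For large $d$ there are $C_d\ne0$ and $\beta_d$, with $|\beta_d|=|B_d(\omega_d)|$, such that for each fixed $n\ge0$,
\[
\e{k-n}=C_d\big(s_d^{\,n}+\beta_d\,\overline{s_d}^{\,n}+O(1/d)\big).
\]
\end{proposition}

\begin{proof}
For a function $h$ on the upper half of the circle $|w|=|\omega_d|$, put
\[
I(h):=\int_0^\pi h(w)\,p_d(w)\,w^{k-d}\,d\vartheta,\qquad w=|\omega_d|e^{i\vartheta}.
\]
Since $p_d(\bar w)=\overline{B_d(w)p_d(w)}$, Cauchy's formula gives
\begin{equation}\label{eq:cauchy}
2\pi(-1)^{k-n}\binom d{k-n}\e{k-n}=I(w^{-n})+\overline{I(B_dw^{-n})}.
\end{equation}

We first record a concavity property. For $\lambda\in\HH$, $r>0$ and $w=\xi+i\sqrt{r^2-\xi^2}$, the function
\[
M_\lambda(\xi):=|w-\lambda|^2=r^2+|\lambda|^2-2\xi\Re\lambda+2|\Im\lambda|\sqrt{r^2-\xi^2}
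\]
is positive and concave on $(-r,r)$. If $\lambda\notin\R$ then $M_\lambda''<0$, and if $\lambda\in\R\setminus\{0\}$ then $M_\lambda'\ne0$. Therefore
\begin{equation}\label{eq:concave}
(\log M_\lambda)''<0\quad\text{on }(-r,r),\qquad\lambda\in\HH\setminus\{0\}.
\end{equation}

For small $|\theta|$ define
\[
\ell_d(\theta):=\frac1d\log\frac{p_d(\omega_de^{i\theta})}{p_d(\omega_d)}-i\Big(1-\frac kd\Big)\theta,\qquad\ell_d(0)=0.
\]
Then $\ell_d'(\theta)=i\big(wG_{\meas{p_d}}(w)-1+k/d\big)$ with $w=\omega_de^{i\theta}$. So $\ell_d'(0)=0$, and $\ell_d$ converges in $C^3$ near $0$ to a function $\ell$. With $r=|\omega|$,
\[
\Re\ell(\theta)=\frac12\int\log\frac{M_\lambda(\Re(\omega e^{i\theta}))}{M_\lambda(\Re\omega)}\,\mu(d\lambda).
\]
Near $\theta=0$, the integrand and its first two $\theta$-derivatives are bounded uniformly in $\lambda$. Since $\ell'(0)=0$, $\Im\omega\ne0$ and $\mu\ne\delta_0$, the chain rule and \eqref{eq:concave} give
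\[
\Re\ell''(0)=\frac{(\Im\omega)^2}2\int(\log M_\lambda)''(\Re\omega)\,\mu(d\lambda)<0.
\]
Hence there are $c,\delta>0$ with $\Re\ell_d(\theta)\le-c\theta^2$ for $|\theta|\le\delta$ and large $d$.

On the upper half of $|w|=|\omega_d|$, the function $\log|p_d|$ is concave in $\Re w$, and it has a critical point at $\omega_d$. It therefore decreases on both sides of $\omega_d$. Outside the arc $\{\omega_de^{i\theta}:|\theta|\le\delta\}$ we thus have $|p_d(w)|\le e^{-c\delta^2d}|p_d(\omega_d)|$.

The functions $h=w^{-n}$ and $h=B_dw^{-n}$ are bounded on the semicircle, and they are holomorphic and bounded near $\omega$, uniformly in $d$. Expand $h(\omega_de^{i\theta})$ to first order in $\theta$, with remainder $O(\theta^2)$, and apply Lemma \ref{lem:laplace} with $N=d$. We obtain $I(1)\ne0$ and
\[
I(h)=I(1)\big(h(\omega_d)+O(1/d)\big).
\]
Insert this in \eqref{eq:cauchy}, and use $\binom dk/\binom d{k-n}=(\frac{d-k}k)^n(1+O(1/d))$ and $s_d=-\frac{d-k}{k\omega_d}$. The claim follows with $\beta_d=\overline{B_d(\omega_d)I(1)}/I(1)$.
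\end{proof}

\subsection{Real Denjoy--Wolff point}

We work on the scale $1/d$. Let $\gamma_j(y):=g_j(y/d)/d$, which is the logarithmic derivative of $y\mapsto q_j(y/d)$.

\begin{proposition}\label{prop:real}
Suppose that $\omega\in\R$. Every subsequence has a further subsequence along which, for some $C_d\ne0$ and $(c_0,c_1)\ne(0,0)$,
\[
\e{k-n}/C_d\to(c_0+c_1n)s^n\qquad\text{for all }n\ge0.
\]
\end{proposition}

\begin{proof}
We may assume that $\meas{p_d}$ converges in $\MM(\Hc)$. By Theorem \ref{thm:local},
\begin{equation}\label{eq:meso}
\gamma_j(y)\to\alpha\in\R\qquad\text{whenever }j/d\to t,\quad\Im y\to\infty,\quad y=o(d).
\end{equation}
Applying this along subsequences, we get
\begin{equation}\label{eq:largeY}
\lim_{Y\to\infty}\limsup_{d\to\infty}|\gamma_k(iY)-\alpha|=0.
\end{equation}
Fix $Y_0>0$ such that the upper limit in \eqref{eq:largeY} is finite for all $Y\ge Y_0$. We claim that
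\begin{equation}\label{eq:mass}
\limsup_{d\to\infty}Y|\Im\gamma_k(iY)|\le1\qquad\text{for }Y\ge Y_0.
\end{equation}

Otherwise, $\Im\gamma_k(iY)\le-1/Y-c$ along a subsequence, for some $Y\ge Y_0$ and $c>0$. Apply Lemma \ref{lem:char} with $x=iY/d$, and put $y_j=dx_j$. All the numbers $\gamma_{j+1}(y_j)$ and $\gamma_j(y_j)$ lie within $1/Y$ of $\gamma_k(iY)$. They thus have imaginary part at most $-c$ and modulus at most some constant $M$. Each increment $y_{j+1}-y_j=1/\gamma_{j+1}(y_j)$ then has modulus at most $1/c$ and imaginary part at least $c/M^2$. For $j=k+\lfloor\sqrt d\rfloor$ this gives $\Im y_j\to\infty$ and $y_j=o(d)$. By \eqref{eq:meso}, $\Im\gamma_j(y_j)\to0$, which is a contradiction. This proves \eqref{eq:mass}.

Now let $f_d(y):=q_k(y/d)/q_k(iY_0/d)$. The values $\gamma_k(iY_0)$ are bounded, and so are the values $\gamma_k'(iY_0)$, by \eqref{eq:ward}. By Lemma \ref{lem:szasz}, a subsequence of $f_d$ converges locally uniformly to an entire function $f$ of order at most $2$ with $f(iY_0)=1$. By Hurwitz's theorem, $f$ has no zeros in $\C^+$.

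By \eqref{eq:ward},
\[
Y|\Im\gamma_k(iY)|=\sum_{f_d(\zeta)=0}\frac{Y(Y+|\Im\zeta|)}{|iY-\zeta|^2}.
\]
For bounded $\zeta$, the summand tends to $1$ uniformly as $Y\to\infty$. So \eqref{eq:mass} and Hurwitz's theorem show that $f$ has at most one zero, counted with multiplicity. Hadamard's factorization theorem gives $f(y)=(b_0+b_1y)e^{ay+by^2}$. By \eqref{eq:largeY}, $(f'/f)(iY)\to\alpha$ as $Y\to\infty$, and so $b=0$ and $a=\alpha$.

Finally, put $C_d=(-1)^kq_k(iY_0/d)$. By \eqref{eq:taylor},
\[
\e{k-n}/C_d\to(-t)^{-n}f^{(n)}(0)=(b_0+b_1n/\alpha)s^n.\qedhere
\]
\end{proof}

\subsection{The converse and proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) $\Rightarrow$ (2). By Lemma \ref{lem:R} it suffices to check (R). If $\omega$ is real, this is Proposition \ref{prop:real}. Otherwise, pass to a subsequence with $\beta_d\to\beta$ in Proposition \ref{prop:nonreal}. Then $a_n=s^n+\beta\bar s^{\,n}$ solves the recurrence, and it is nonzero because $s\ne\bar s$.

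(2) $\Rightarrow$ (1). Assume (2) on an open interval $J\subset I_\mu$. By compactness, it suffices to show that $G_\nu=G_\mu$ whenever $\meas{p_d}\weak\nu$ in $\MM(\Hc)$ along a subsequence. After shrinking $J$, we may assume that it contains no exceptional value of $\nu$.

Fix $t\in J$, let $k=\lfloor td\rfloor$, and pass to a further subsequence as in (R). Put $f_d(y):=(-1)^kq_k(y/d)/C_d$. By \eqref{eq:taylor}, $f_d^{(n)}(0)\to(-t)^na_n$ for every $n$. If $a_0\ne0$, apply Lemma \ref{lem:szasz} to $f_d$ at $y_0=0$. If $a_0=0$, then $a_1\ne0$; apply the lemma to $f_d'$ and integrate. In both cases, $f_d$ converges locally uniformly to an entire function $f\not\equiv0$ with
\[
f''-2\Re(\alpha)f'+|\alpha|^2f=0.
\]
Moreover, $f$ has no zeros in $\C^+$, and $f'/f=\lim\gamma_k$ has nonpositive imaginary part there.

If $\alpha$ is real, then $f=(b_0+b_1y)e^{\alpha y}$. Otherwise $\Im\alpha<0$ and $f=b_0e^{\alpha y}+b_1e^{\bar\alpha y}$, where $b_0\ne0$ because $\Im\bar\alpha>0$. In both cases, $(f'/f)(iY)\to\alpha$ as $Y\to\infty$. We can thus choose $Y_d\to\infty$, with $Y_d=o(d)$, so slowly that $\gamma_k(iY_d)\to\alpha$. Theorem \ref{thm:local} with $z_d=iY_d/d$ gives
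\[
\omega_\nu(t)=\frac{1-t}\alpha=\omega_\mu(t).
\]
This holds for every $t\in J$, so $G_\nu=G_\mu$ by Lemma \ref{lem:omega}(3).
\end{proof}

\section{Convergence of the finite $S$-transforms}\label{sec:finiteS}

\subsection{Real roots}

Let $p\in\PP_d(\R)$, $3\le k\le d$ and $a_n=\e{k-n}$. The cubic
\[
J(z):=a_0z^3-3a_1z^2+3a_2z-a_3
\]
is a multiple of the $(k-3)$-rd derivative of the real-rooted polynomial $z^kq_k(1/z)$. If $a_0\ne0$, it therefore has three real roots $\sigma_1,\sigma_2,\sigma_3$. The polynomial $H$ in \eqref{eq:hess} is, up to a constant factor, the Hessian of $J$, and expanding both sides gives
\begin{equation}\label{eq:sos}
H(z)=-\frac{a_0^2}{18}\sum_{\text{cyclic}}(\sigma_1-\sigma_2)^2(z-\sigma_3)^2.
\end{equation}
So $H\le0$ on $\R$. This remains true if $a_0=0$, by continuity, since a small real shift of $p$ makes $a_0\ne0$. The coefficient of $z^2$ in $H$ is $a_0a_2-a_1^2$. When it is nonzero, $H$ has two conjugate roots or a double real root.

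\begin{definition}\label{def:Shat}
Suppose that $(a_0,a_1)\ne(0,0)$. If $a_1^2\ne a_0a_2$, let $\widehat S_p^{(d)}(-k/d)$ be the root of $H$ in $\C^+\cup\R$. If $a_1^2=a_0a_2$, then $a_0\ne0$, the cubic $J$ has the triple root $a_1/a_0$ by \eqref{eq:sos}, and we set $\widehat S_p^{(d)}(-k/d):=a_1/a_0$.
\end{definition}

In both cases $\hat s=\widehat S_p^{(d)}(-k/d)$ satisfies
\begin{equation}\label{eq:exact}
a_2-2\Re(\hat s)\,a_1+|\hat s|^2a_0=0.
\end{equation}
In the first case this holds because the determinant \eqref{eq:hess} vanishes when its first row is replaced by the second. In the second case it is immediate.

\begin{proof}[Proof of Theorem \ref{thm:real}]
For probability measures on $\R$, condition (1) of Theorem \ref{thm:main} is equivalent to weak convergence. If $\widehat S_{p_d}^{(d)}(-k/d)\to s=S_\mu(-t)$, then \eqref{eq:exact} implies \eqref{eq:rec}. This proves the ``if'' part.

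Conversely, assume weak convergence. By Theorem \ref{thm:main} and Lemma \ref{lem:R}, it suffices to work along a subsequence on which $\e{k-n}/C_d\to a_n^*$ with $C_d>0$, where $(a_n^*)$ is a nonzero real solution of the recurrence.

Suppose that $(a_1^*)^2\ne a_0^*a_2^*$. Then $H/C_d^2$ converges to a quadratic whose coefficient vector is the cross product of $(a_0^*,a_1^*,a_2^*)$ and $(a_1^*,a_2^*,a_3^*)$. Both vectors are orthogonal to $(|s|^2,-2\Re s,1)$. So the limiting quadratic has roots $s$ and $\bar s$, and $\widehat S_{p_d}^{(d)}(-k/d)\to s$.

Suppose that $(a_1^*)^2=a_0^*a_2^*$. Then $a_0^*\ne0$, and $a_1^*/a_0^*$ is a real root of $(z-s)(z-\bar s)$. Hence $s$ is real and $a_n^*=a_0^*s^n$. It follows that $J/C_d\to a_0^*(z-s)^3$, so all three $\sigma_i$ tend to $s$. By \eqref{eq:sos}, the real part of $\widehat S_{p_d}^{(d)}(-k/d)$ is a weighted mean of the $\sigma_i$, and its imaginary part is the corresponding standard deviation. Again $\widehat S_{p_d}^{(d)}(-k/d)\to s$.
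\end{proof}

\subsection{Limits not carried by the real line}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
By Lemma \ref{lem:omega}(2), $\omega_\mu(t)\in\C^+$ for all $t\in I_\mu$. We will use the identity
\begin{equation}\label{eq:blaschke}
|B_d(w)|^2=\prod_{i=1}^d\Big(1-\frac{4\Im w\,|\Im\lambda_i|}{|w-\lambda_i|^2}\Big).
\end{equation}
For $w$ in a compact subset of $\C^+$ and $\lambda\in\HH$, the quantity $|w-\lambda|^2$ is comparable to $1+|\lambda|^2$.

(1) $\Rightarrow$ (2). By \eqref{eq:blaschke}, $|\beta_d|\le e^{-c\mathsf B(p_d)}\to0$ in Proposition \ref{prop:nonreal}, for some $c>0$. Therefore
\[
S_{p_d}^{(d)}(-k/d)=s_d+O(|\beta_d|+1/d)\to s.
\]
If $\meas{p_d}\weak\mu$, then $\mathsf B(p_d)/d\to\int|\Im\lambda|(1+|\lambda|^2)^{-1}\mu(d\lambda)>0$. So (1) holds and $\beta_d$ is exponentially small. This gives the last assertion of the theorem.

(2) $\Rightarrow$ (1). Applying \eqref{eq:ratio} to $k$ and $k-1$ gives \eqref{eq:rec}, so the Cauchy transforms converge by Theorem \ref{thm:main}. By Proposition \ref{prop:nonreal},
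\[
\e{k-1}-s\,\e k=C_d\big(\beta_d(\bar s-s)+o(1)\big).
\]
By (2), the left side is $o(|\e k|)=o(|C_d|)$. Hence $\beta_d\to0$. Every locally uniform limit point of $(B_d)$ thus vanishes on the curve $\omega_\mu(I_\mu)$. It follows that $B_d\to0$ locally uniformly on $\C^+$.

Suppose that $\mathsf B(p_d)$ is bounded along a subsequence. Then the disc $|w-i|\le1/2$ contains a bounded number of the points $\bar\lambda_i$. So there are points $u_d$ with $|u_d-i|\le1/4$ whose distance from all the $\bar\lambda_i$ is bounded away from $0$. At $w=u_d$, the factors in \eqref{eq:blaschke} are then bounded away from $0$. Hence $|B_d(u_d)|\ge e^{-C\mathsf B(p_d)}$ for a constant $C$, which contradicts $B_d\to0$.
\end{proof}

\section{Unitary case}\label{sec:unitary}

Let $\mu\in\MM(\DD)$ with $a:=|m_1(\mu)|>0$. On the open unit disc, $\Psi=\Psi_\mu$ satisfies $\Re\Psi>-1/2$. So $\eta:=\Psi/(1+\Psi)$ is a self-map of the disc fixing $0$, and we can write $\eta(z)=z\phi(z)$ with $|\phi|\le1$ and $\phi(0)=m_1(\mu)$. Put
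\[
\rho:=\frac a{1+\sqrt{1-a^2}},\qquad\text{so that}\quad a=\frac{2\rho}{1+\rho^2},\quad t_0(a)=\frac{\rho^2}{1+\rho^2}.
\]

\begin{lemma}[Landau, Dieudonn\'e \cite{Die}]\label{lem:landau}
For $|z|<\rho$ we have $|\phi(z)|>|z|$ and $\Re\big(z\eta'(z)/\eta(z)\big)>0$.
\end{lemma}

\begin{proof}
Let $r=|z|<\rho$. Then $a(1+r^2)>2r$, and the Schwarz--Pick lemma gives
\[
|\phi(z)|\ge\frac{a-r}{1-ar}>r,\qquad\Big|\frac{z\phi'(z)}{\phi(z)}\Big|\le\frac r{1-r^2}\cdot\frac{1-|\phi(z)|^2}{|\phi(z)|}<1.
\]
It remains to note that $z\eta'/\eta=1+z\phi'/\phi$.
\end{proof}

Thus $\eta$ is starlike, hence univalent, on $|z|<\rho$, and by Rouch\'e's theorem it covers the disc of radius $\rho^2$. For $0\le t<t_0(a)$ there is therefore a unique $z_t$ with $|z_t|<\rho$ and $\eta(z_t)=-t/(1-t)$, that is, $\Psi(z_t)=-t$. It satisfies $|z_t|^2\le t/(1-t)$. Voiculescu's $S$-transform is given on this range by
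\[
S_\mu(-t)=-\frac{1-t}t\,z_t=\frac1{\phi(z_t)},
\]
where the last expression is also valid at $t=0$.

\begin{proposition}\label{prop:disc}
Let $p_d\in\PP_d(\DD)$, and suppose that all moments $m_n(\meas{p_d})$ converge to those of $\mu$. Let $k$ be a diagonal sequence with limit $t\in[0,t_0(a))$. Then $\e k\ne0$ for large $d$, and
\[
S_{p_d}^{(d)}(-k/d)=S_{\meas{p_d}}(-k/d)+O(1/d)\longrightarrow S_\mu(-t).
\]
\end{proposition}

\begin{proof}
Let $\Psi_d$ and $\phi_d$ be the functions attached to $\meas{p_d}$. They converge locally uniformly to $\Psi$ and $\phi$. Let $\zeta_d$ be the point given by the construction above for $\meas{p_d}$ and $k/d$, so that $\Psi_d(\zeta_d)=-k/d$. Since $|\zeta_d|^2\le k/(d-k)$, every limit point of $\zeta_d$ has modulus less than $\rho$. Hence $\zeta_d\to z_t$, and $S_{\meas{p_d}}(-k/d)=1/\phi_d(\zeta_d)\to S_\mu(-t)$. In particular, $|\zeta_d|=O(k/d)$.

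The polynomial $E(z):=\prod_i(1-\lambda_iz)=\sum_j(-1)^j\binom dj\e jz^j$ has no zeros in the open disc, and $zE'/E=-d\Psi_d$. For $|\theta|\le\pi$ define
\[
\ell_d(\theta):=\frac1k\log\frac{E(\zeta_de^{i\theta})}{E(\zeta_d)}-i\theta,\qquad\text{so that}\quad\ell_d'(\theta)=i\Big(\frac{\Psi_d(\zeta_de^{i\theta})}{\Psi_d(\zeta_d)}-1\Big).
\]
Then $\ell_d(0)=\ell_d'(0)=0$. Since $\Psi(z)/z$ does not vanish at $z_t$, the functions $\ell_d$ converge in $C^3$ to a function $\ell$.

If $t=0$, then $\ell(\theta)=e^{i\theta}-1-i\theta$. If $t>0$, then $\Re\ell'(\theta)=t^{-1}\Im\Psi(z_te^{i\theta})$ has the sign of $\Im\eta(z_te^{i\theta})$. By Lemma \ref{lem:landau}, the argument of $\eta(z_te^{i\theta})$ increases strictly from $\pi$ to $3\pi$ as $\theta$ goes from $0$ to $2\pi$. So the $2\pi$-periodic function $\Re\ell$ first decreases strictly and then increases strictly on $[0,2\pi]$. Moreover,
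\[
\Re\ell''(0)=-\frac1{1-\eta(z_t)}\Re\frac{z_t\eta'(z_t)}{\eta(z_t)}<0.
\]
In both cases, there is $c>0$ such that $\Re\ell_d(\theta)\le-c\theta^2$ on $[-\pi,\pi]$ for large $d$.

Put $Z_d:=\int_{-\pi}^\pi e^{k\ell_d}d\theta$. We claim that $\sqrt k\,|Z_d|$ is bounded away from $0$ for large $d$. Along subsequences with $k\to\infty$, this is Lemma \ref{lem:laplace}. Along subsequences with $k$ constant, we have $t=0$ and $Z_d\to2\pi e^{-k}k^k/k!\ne0$. This proves the claim. Also $\int\theta^2|e^{k\ell_d}|\,d\theta=O(k^{-3/2})$.

Write $\langle h\rangle:=Z_d^{-1}\int_{-\pi}^\pi h(\zeta_de^{i\theta})e^{k\ell_d(\theta)}d\theta$. Cauchy's formula for the coefficients of $E$ shows that $\e k\ne0$ and
\[
S_{p_d}^{(d)}\Big(-\frac kd\Big)=-\frac{d-k+1}k\,\langle z\rangle.
\]
Since $e^{k\ell_d}$ is periodic, $\int\ell_d'e^{k\ell_d}d\theta=0$, which means $\langle\Psi_d\rangle=\Psi_d(\zeta_d)$. On the circle of integration,
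\[
\Psi_d(z)-\Psi_d(\zeta_d)=\Psi_d'(\zeta_d)(z-\zeta_d)+O(|\zeta_d|^2\theta^2),
\]
and $\Psi_d'(\zeta_d)\to\Psi'(z_t)\ne0$. Therefore $\langle z\rangle-\zeta_d=O(|\zeta_d|^2/k)=O(|\zeta_d|/d)$. We conclude that $S_{p_d}^{(d)}(-k/d)=-\frac{d-k}k\zeta_d\,(1+O(1/d))$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unitary}]
On $\T$, weak convergence is equivalent to convergence of the moments, so it is enough to treat $\DD$. The implication (1) $\Rightarrow$ (2) is Proposition \ref{prop:disc}.

Assume (2), and let $\nu\in\MM(\DD)$ be a weak limit point of $\meas{p_d}$. The diagonal sequence $k=1$ gives $m_1(\nu)=m_1(\mu)$. Proposition \ref{prop:disc}, applied to $\nu$, then gives $S_\nu(-t)=S_\mu(-t)$ for $0\le t<t_0$. Hence $\Psi_\nu(z_t)=-t=\Psi_\mu(z_t)$ for these $t$. By the identity theorem, $\nu$ and $\mu$ have the same moments, and (1) follows.

If the last assertion failed, there would be polynomials of increasing degrees, and indices $k\le\tau d$, for which $\e k=0$ or $d$ times the left side of \eqref{eq:rate} tends to infinity. Along a subsequence, the root distributions converge weakly to a measure with $|m_1|\ge a$, and $k/d$ converges. Since $t_0$ is increasing, this contradicts Proposition \ref{prop:disc}.
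\end{proof}

\section{Examples and applications}\label{sec:examples}

\subsection{The half-plane is maximal}

\begin{example}\label{ex:oneroot}
Let $c\in\C^+$ and $p_d(x)=(x+c)^{d-1}(x-c)$. Only one root lies outside $\HH$. The limit is $\delta_{-c}$, for which $s=-1/c\notin\R$. We have
\[
\e k=(-c)^k\Big(1-\frac{2k}d\Big).
\]
For $d$ even and $k=d/2$, the coefficient $\e k$ vanishes, and $\e{k-n}$ is proportional to $ns^n$. The quotient in \eqref{eq:rec} then has modulus $2|\Im s|\ne0$. So both \eqref{eq:ratio} and \eqref{eq:rec} fail at $t=1/2$.
\end{example}

\begin{example}
The polynomials $(x+i)^d$ and $(x+i)^d-2^{-d}$ lie in $\PP_d(\HH)$ and differ only in the constant term. Their root distributions tend to $\delta_{-i}$ and to the uniform measure on a circle, respectively. Hence condition (1) in Theorems \ref{thm:main} and \ref{thm:complex} cannot be replaced by weak convergence.
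\end{example}

\subsection{The range on the unit circle is optimal}

\begin{example}[Krawtchouk coefficients]
Let $0<a<1$ and $p_d(x)=(x-1)^l(x+1)^{d-l}$ with $l/d\to(1+a)/2$. The limit $\mu$ has mean $a$, and $G_\mu(w)=(w+a)/(w^2-1)$. The equation $wG_\mu(w)=1-t$, written in terms of $s=-(1-t)/(tw)$, becomes
\[
ts^2-as+1-t=0.
\]
Its roots are non-real exactly when $t_0<t<1-t_0$, where $t_0=t_0(a)$. For such $t$, the sequence $(a_n)$ in Lemma \ref{lem:R}, taken with $C_d>0$, has the form $\Re(cs^n)$ with $c\ne0$ and $s\notin\R$. It therefore takes both signs. So, for infinitely many $d$, there is an index $k$ within bounded distance of $td$ such that $\e{k-1}\e k\le0$.

Letting $t\downarrow t_0$, we obtain a diagonal sequence with limit $t_0$ along which $S_{p_d}^{(d)}(-k/d)$ is infinitely often undefined or nonpositive. On the other hand, $S_\mu(-t)\to a/(2t_0)>0$ as $t\uparrow t_0$. Thus \eqref{eq:ratio} fails at $t=t_0$.

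For $a=1$, take $p_d(x)=(x-1)^{d-1}(x+1)$. Then $\e k=1-2k/d$ vanishes at $k/d=1/2=t_0(1)$.
\end{example}

These polynomials are real-rooted, so they also show that $S^{(d)}$ cannot replace $\widehat S^{(d)}$ in Theorem \ref{thm:real}. In the last example, at $k=d/2$, the polynomial $H$ is proportional to $(z-1)^2$. So $\widehat S^{(d)}_{p_d}(-1/2)=1$, in agreement with the theorem.

\begin{example}[The endpoint $t=0$]
Let
\[
p_d(x)=(1-\eps_d)\big(x^d+(-1)^d\big)+\eps_d(x-1)^d.
\]
Its set of roots is invariant under $z\mapsto1/\bar z$. If $\eps_d>0$ is small enough, each root is close to a different root of $x^d+(-1)^d$, and is therefore fixed by this reflection. So $p_d\in\PP_d(\T)$, and $\meas{p_d}$ tends to the uniform measure. However, $\e k=\eps_d$ for $1\le k\le d-1$. Hence \eqref{eq:ratio} holds with $\mu=\delta_1$ for every $t\in(0,1)$.
\end{example}

\subsection{The rate is optimal}

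For $p(x)=x^{d-l}(x-1)^l$ and $k<l$,
\[
S_{\meas p}\Big(-\frac kd\Big)-S_p^{(d)}\Big(-\frac kd\Big)=\frac{d-k}{l-k}-\frac{d-k+1}{l-k+1}=\frac{d-l}{(l-k)(l-k+1)}.
\]
This has exact order $1/d$ when $l/d\to u\in(0,1)$ and $k/d\to t<u$. So the order in \eqref{eq:rate} cannot be improved. After multiplying the roots by $-i$, the same example applies to Theorem \ref{thm:complex}.

\subsection{Arbitrary limits on the unit circle}

A shift gives a criterion that is valid on the whole range and for every measure on $\T$, including the uniform one.

\begin{corollary}\label{cor:shift}
Let $p_d\in\PP_d(\T)$ and $\mu\in\MM(\T)$. Let $\tilde p_d(x)=p_d(x+2i)$, and let $\tilde\mu$ be the translate of $\mu$ by $-2i$. Then $\meas{p_d}\weak\mu$ if and only if $S_{\tilde p_d}^{(d)}(-k/d)\to S_{\tilde\mu}(-t)$ for every $t\in(0,1)$ and every diagonal sequence $k$ with limit $t$.
\end{corollary}

\begin{proof}
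The shifted roots lie in a fixed compact subset of the open lower half-plane, so $\mathsf B(\tilde p_d)\to\infty$. By Vitali's theorem, $G_{\meas{\tilde p_d}}\to G_{\tilde\mu}$ on $\C^+$ if and only if the moments of $\meas{p_d}$ converge to those of $\mu$. On $\T$ this is weak convergence. Now apply Theorem \ref{thm:complex}.
\end{proof}

\end{document}
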